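\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Einstein's Equation from Poisson-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Einstein's equation is a quantisability condition at first order in a deformation parameter $\lambda$. A pseudo-Riemannian manifold of dimension at least three, equipped with a measure, can be quantised to this order along any Poisson structure that preserves the measure. We prove that the quantum wave operator is real for all of these quantisations if and only if the metric is Einstein and the measure is its volume up to a constant. In dimension at least four, keeping one function with non-null gradient central gives the Einstein equations coupled to a scalar field instead. The Einstein condition is also equivalent to the quantum divergence theorem and to conservation of the quantum metric. We further identify the Beggs--Majid obstruction to a quantum Levi-Civita connection as a linear operator on the Poisson tensor. It vanishes for all volume-preserving Poisson tensors exactly in constant curvature, while for an open dense set of metrics it vanishes for no nonzero Poisson tensor, even locally. By contrast, every closed oriented Riemannian surface has a nonzero solution.
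\end{abstract}
\maketitle

\section{Introduction}

If spacetime is the commutative limit of a noncommutative geometry, then its metric has to be one that survives the passage to a noncommutative coordinate algebra. This is known to be a real restriction, both for spectral triples \cite{Con,Haw1,Haw2} and in the approach through differential algebras and bimodule connections \cite{Mou,DVM,BMbook}. It is natural to ask whether restrictions of this kind have anything to do with the equations that the metric of spacetime actually obeys.

Beggs and Majid \cite{BM} worked out the second approach at first order in a deformation parameter $\lambda$, a process they call semiquantisation. They found conditions on a metric $g$, a Poisson tensor $\omega$ and an auxiliary connection under which there is a quantum Levi-Civita connection, and they suggested that such constraints might eventually account for Einstein's equation; see also \cite{Ma}. As far as we know, the evidence has come from individual models. Particular quantum spacetimes force a curved metric \cite{BMgrav} or the Bertotti--Robinson metric \cite{MT}, whereas generic spherically symmetric metrics are quantisable with no field equation at all \cite{FM}. In related directions, gravity is tied to the Jacobi identities for perturbations of flat space in \cite{BGMZ}, and the geodesic equation is obtained from an associativity condition in \cite{BMqm}.

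Here we obtain Einstein's equation itself, in any signature and with no symmetry assumptions. The first step, in Section~3, is that the exterior algebra and the metric can be semiquantised along every bivector $\omega$, and that all the commutators are then determined by $g$ and $\omega$. Now let $\mu=e^{-\psi}\vol$ be a measure. It defines a trace $\int$ on the quantum algebra when $\omega$ is unimodular, meaning $\dv_\mu\omega=0$, and the action $\int(\extd a^*,\extd a)$ then defines a quantum wave operator $\square_1$. A theory of neutral fields needs $\square_1$ to be real, i.e.\ to commute with $*$. We find in Proposition~\ref{anomaly} that it has an anomaly, which for $\mu=\vol$ is
\begin{equation}\label{introJ}
\square_1a-(\square_1a^*)^*=-\lambda\,\nabla_j\big(\Ric^j{}_m\,\omega^{ml}+\omega^{jm}\,\Ric_m{}^l\big)\,\del_la .
\end{equation}
The full Riemann tensor enters the calculation in three places and cancels except for its Ricci part. Our main result, Theorem~\ref{einstein}, is that in dimension $n\ge3$ the anomaly vanishes for all unimodular Poisson tensors if and only if $\psi$ is constant and
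\begin{equation}\label{introE}
\Ric=\Lambda g
\end{equation}
for a constant $\Lambda$. No quantum curvature or gravitational action is postulated, and no connection appears in the hypothesis. Matter arises from fields that stay classical. If we ask for reality only when a given function $\chi$ is central, then Theorem~\ref{matter} gives exactly the equations of gravity coupled to $\chi$ as a scalar field with a potential.

Section~5 brings in the connection. We show in Theorem~\ref{qlc} that the obstruction to a quantum Levi-Civita connection, given in \cite{BM} as a nonlinear expression in the auxiliary data, is the tensor
\begin{equation}\label{introO}
E_{kcd}=D^iR_{ikcd}+\tfrac12\big(\nabla_c(\CL_\phi g)_{dk}-\nabla_d(\CL_\phi g)_{ck}\big).
\end{equation}
Here $R$ is the Riemann tensor, $D$ is the contravariant Levi-Civita connection and $\phi=\dv\omega$. This is linear in $\omega$. We also prove that the `best possible' connection of \cite{BM} is always $*$-preserving, which was known there when the obstruction vanishes and in examples. Theorem~\ref{einstein2} then gives two more routes to (\ref{introE}), through the divergence theorem and through conservation of the quantum metric.

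The same formula shows why full metric compatibility does not single out Einstein metrics. Imposed for all unimodular $\omega$, it forces constant curvature (Corollary~\ref{constant}). Imposed for just one nonzero Poisson tensor, it already excludes an open dense set of metrics when $n\ge 3$, as we prove in Section~6. Section~7 treats surfaces, K\"ahler manifolds and black holes.

We should be clear about the scope. As in \cite{BM}, everything is exact over $\C[\lambda]/(\lambda^2)$ and nothing is claimed at higher order. The algebra of functions extends to all orders for any Poisson tensor \cite{Kon}, but the 1-forms become nonassociative at order $\lambda^2$ unless $D$ is flat \cite{Haw1}. Also, (\ref{introE}) expresses quantisability along all unimodular Poisson structures, or a suitable finite set of them if the manifold is compact. A single one imposes only the vanishing of (\ref{introJ}).

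\section{Preliminaries}

\subsection{Classical geometry of a metric and a bivector}

Let $M$ be a connected smooth manifold of dimension $n\ge2$ with a pseudo-Riemannian metric $g$, inverse metric $\langle\ ,\ \rangle$, volume density $\vol$ and Levi-Civita connection $\nabla$. Indices are moved with $g$, and our conventions are
\[ [\nabla_k,\nabla_l]\xi_j=R_{jmkl}\xi^m,\qquad \Ric_{ml}=R^k{}_{mkl}. \]
For a positive density $\mu=e^{-\psi}\vol$ we put $\dv_\mu T=e^{\psi}\nabla_i(e^{-\psi}T^{i\cdots})$, dropping the subscript if $\psi=0$. On multivectors this is $\del_iT^{i\cdots}$ in coordinates where $\mu=|\extd^nx|$, so that $\dv_\mu^2=0$ there.

For a bivector $\omega$, a 1-form $\xi$ and a symmetric tensor $P$ we write
\[ (\iota_\xi\omega)^l=\xi_i\omega^{il},\qquad (P\cdot\omega)_{jl}=P_{jm}\omega^m{}_l+\omega_j{}^mP_{ml}. \]
With $X\wedge Y=X\tens Y-Y\tens X$ we have $P\cdot(X\wedge Y)=PX\wedge Y+X\wedge PY$. We set $\{a,b\}=\omega^{ij}\del_ia\,\del_jb$ and
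\begin{equation}\label{CR}
\phi=\dv\omega,\quad F_{kl}=\nabla_k\phi_l-\nabla_l\phi_k,\quad \rho_{kl}=\tfrac12\omega^{ij}R_{ijkl},\quad \CR=\rho+\tfrac12F.
\end{equation}
Thus $\phi$ is the modular vector field \cite{Wei}, and $\CR$ is the generalised Ricci form of \cite{BM} when $\nabla\omega=0$. The two Bianchi identities give
\begin{equation}\label{bianchi}
\omega^{im}R_{likm}=\rho_{lk},\qquad \omega^{ij}\nabla_jR_{ikcd}=\tfrac12\omega^{ij}\nabla_kR_{ijcd}.
\end{equation}

The contravariant Levi-Civita connection \cite{Bou,Haw1} is given on 1-forms by
\begin{equation}\label{D}
(D^i\xi)_l=\omega^{ij}\nabla_j\xi_l+S^{ij}{}_l\,\xi_j,\qquad S_{ijl}=\tfrac12T_{ijl}-\nabla_i\omega_{jl},
\end{equation}
where $T_{ijl}=\nabla_i\omega_{jl}+\nabla_j\omega_{li}+\nabla_l\omega_{ij}$. It extends to tensors as a derivation, and we write $D_\xi=\xi_iD^i$ and $D_a=D_{\extd a}$. The tensor $S$ is the unique solution of
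\begin{equation}\label{S}
S_{ijl}=-S_{ilj},\qquad S_{ijl}-S_{jil}=\nabla_l\omega_{ij}.
\end{equation}
These say respectively that $Dg=0$ and that $D_a\extd b-D_b\extd a=\extd\{a,b\}$. Note that $S^i{}_{il}=-\phi_l$. None of this needs the Jacobi identity.

\subsection{Quantum metrics at order $\lambda$}

We work over $\C[\lambda]/(\lambda^2)$ with $\lambda^*=-\lambda$ and use the axioms of \cite{BM,BMbook}. A \emph{semiquantisation} of $(M,g)$ consists of the following.
\begin{enumerate}
\item A product $\wedge_1$ on $\Omega(M)\tens_\R\C[\lambda]/(\lambda^2)$, differing from $\wedge$ by $\lambda$ times a bidifferential operator, which with the undeformed $1$, $\extd$ and $*$ gives a differential graded $*$-algebra $\Omega A_1$. Here $(\xi\wedge_1\eta)^*=(-1)^{|\xi||\eta|}\eta^*\wedge_1\xi^*$. We write $A_1$ for degree 0, $\bullet$ for products with its elements and $\tens_1$ for the tensor product over it.
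\item A bimodule map $(\ ,\ ):\Omega^1A_1\tens_1\Omega^1A_1\to A_1$, differing from $\langle\ ,\ \rangle$ by $\lambda$ times a bidifferential operator, with $(\xi,\eta)^*=(\eta^*,\xi^*)$.
\item The condition of quantum symmetry, $\wedge_1(g_1)=0$, on the inverse $g_1$ of $(\ ,\ )$.
\end{enumerate}
All of these structures restrict to open sets, and a local coframe $e^a$ is a basis of $\Omega^1A_1$ on either side. The inverse in (3) is $g_1=e^a\bullet G_{ab}\tens_1e^b$, where $G_{ab}$ is the inverse over $A_1$ of the matrix $(e^a,e^b)$. It is the unique element with $((\xi,\ )\tens\id)g_1=\xi=(\id\tens(\ ,\xi))g_1$. Uniqueness gives $\dagger g_1=g_1$, where $\dagger$ reverses a tensor product and applies $*$ to each factor.

Any expression that vanishes modulo $\lambda$ is $\lambda$ times a classical one, in which all products may be taken classically. In particular, a module map that vanishes modulo $\lambda$ is $\lambda$ times a bundle map.

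\subsection{Integrals and the wave operator}

Given a positive density $\mu$, an \emph{integral} is a functional $\int a=\int_Ma\,(\mu+\mathrm{i}\lambda\mu')$ on the compactly supported elements of $A_1$, where $\mu'$ is any real density. The choice of $\mu'$ will not affect our results. We have $\int a^*=(\int a)^*$, and we define $\delta_1:\Omega^1A_1\to A_1$ and $\square_1$ by
\begin{equation}\label{box}
\int a\bullet\delta_1\xi=-\int(\extd a,\xi),\qquad \square_1=\delta_1\extd,
\end{equation}
for all compactly supported $a$. There is a unique such $\delta_1$. Indeed, integration by parts gives $\int a\bullet c=\int_Ma\,(c+\lambda Lc)\mu$ for a differential operator $L$, the operator $1+\lambda L$ is invertible, and the right side of (\ref{box}) can be integrated by parts in the same way. From $(\extd a)\bullet b=\extd(a\bullet b)-a\bullet\extd b$ we get
\begin{equation}\label{deltaleib}
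\delta_1(b\bullet\xi)=b\bullet\delta_1\xi+(\extd b,\xi).
\end{equation}
We say that $\square_1$ is \emph{real} if $\square_1(a^*)=(\square_1a)^*$ for all $a$.

\subsection{Bimodule connections}

A left connection $\nabla_1:\Omega^1A_1\to\Omega^1A_1\tens_1\Omega^1A_1$ obeys $\nabla_1(a\bullet\xi)=\extd a\tens_1\xi+a\bullet\nabla_1\xi$. It is a bimodule connection if
\[ \nabla_1(\xi\bullet a)=(\nabla_1\xi)\bullet a+\sigma(\xi\tens_1\extd a) \]
for a bimodule map $\sigma$, which is then unique and is the flip modulo $\lambda$. Such a connection acts on $\Omega^1A_1\tens_1\Omega^1A_1$ as $\nabla_1\tens\id+(\sigma\tens\id)(\id\tens\nabla_1)$. It is \emph{torsion free} if $\wedge_1\nabla_1=\extd$, and \emph{$*$-preserving} if it equals its conjugate
\[ \overline\nabla_1=\dagger\,\sigma^{-1}\nabla_1\,*. \]
The two Leibniz rules show that $\overline\nabla_1$ is a bimodule connection, with $\sigma$ replaced by $\dagger\sigma^{-1}\dagger$. A \emph{quantum Levi-Civita connection} is a torsion free bimodule connection with $\nabla_1g_1=0$. It necessarily reduces to $\nabla$ modulo $\lambda$.

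\section{Semiquantisation of the metric}

We first show that the commutators in any semiquantisation are fixed by a bivector, and then that every bivector occurs.

\subsection{The commutators}

The following is standard \cite{Haw1,BM}.

\begin{lemma}\label{comm}
In any semiquantisation, $[a,b]=\lambda\{a,b\}$ for a real bivector $\omega$ and $[a,\xi]=\lambda D_a\xi$ for 1-forms $\xi$. An integral is a trace if and only if $\dv_\mu\omega=0$.
\end{lemma}
\proof
Define $\{\ ,\ \}$ and $D$ by these commutators. Their Leibniz rules show that $\{\ ,\ \}$ comes from a bivector, and that $D$ has the form (\ref{D}) for some tensor $S$. The bivector is real because $[a,b]^*=-[a,b]$ for real $a,b$. The identities
\[ [a,(\xi,\eta)]=([a,\xi],\eta)+(\xi,[a,\eta]),\qquad \extd[a,b]=[a,\extd b]-[b,\extd a] \]
give (\ref{S}). Finally, $\int[a,b]=-\lambda\int_Ma\,(\dv_\mu\omega)^j\del_jb\,\mu$.
\endproof

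We say that the semiquantisation is \emph{along} $\omega$, and we call $\omega$ \emph{unimodular} if $\dv_\mu\omega=0$.

We will often compute at a point $p$ in an orthonormal coframe $e^a$ that is parallel along the geodesics through $p$. The symmetrised covariant derivatives of $e^a$ vanish at $p$, so there
\begin{equation}\label{sync}
\nabla e_a=0,\qquad \nabla_k\nabla_l(e_a)_j=\tfrac12R_{jakl}.
\end{equation}
In this coframe the $g_{ab}$ are constants. Writing $(e^a,e^b)=g^{ab}+\lambda c^{ab}$, we have
\begin{equation}\label{g1}
g_1=(g_{ab}-\lambda c_{ab})\,e^a\tens_1e^b.
\end{equation}

\begin{lemma}\label{Blemma}
Assume axioms (1) and (2), and write $(\xi,\eta)-(\eta,\xi)=\lambda B(\xi,\eta)$. Then $\wedge_1(g_1)=0$ if and only if
\begin{equation}\label{B}
B(\xi,\eta)=\omega^{ij}\langle\nabla_i\xi,\nabla_j\eta\rangle-S^{ijl}\nabla_i(\xi_j\eta_l)-\CR^{jl}\xi_j\eta_l .
\end{equation}
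\end{lemma}
\proof
Lemma~\ref{comm} did not use axiom (3). As $(\eta,a\bullet\xi)=a\bullet(\eta,\xi)-([a,\eta],\xi)$, we have
\begin{equation}\label{Bleib}
B(a\xi,\eta)=aB(\xi,\eta)+\langle\xi,D_a\eta\rangle.
\end{equation}
The sum $B_0$ of the first two terms of (\ref{B}) is antisymmetric and also obeys (\ref{Bleib}). Hence $B=B_0+\beta$ for an antisymmetric tensor $\beta$, and $c_{ab}-c_{ba}=\beta_{ab}$ at $p$.

Next write $\xi\wedge_1\eta+\eta\wedge_1\xi=\lambda\{\xi,\eta\}$. Then $\{a\xi,\eta\}=a\{\xi,\eta\}-D_a\eta\wedge\xi$, so the value of $\{\xi,\eta\}$ at $p$ depends only on the 1-jets of $\xi$ and $\eta$. Applying $\extd$ to $[a,\extd b]=\lambda D_a\extd b$ gives $\{\extd a,\extd b\}=\extd(D_a\extd b)$. If the Hessians of $a$ and $b$ vanish at $p$, then (\ref{D}) gives, at $p$,
\[ \{\extd a,\extd b\}=\del_ia\,\del_mb\,\big(\tfrac12\omega^{ij}R_j{}^m{}_{kl}+\nabla_kS^{im}{}_l\big)\,\extd x^k\wedge\extd x^l. \]
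The $e^a$ have the same 1-jets as the differentials of normal coordinates. Therefore
\[ g_{ab}\{e^a,e^b\}=(-\rho_{kl}-\nabla_k\phi_l)\,\extd x^k\wedge\extd x^l=-\CR_{kl}\,\extd x^k\wedge\extd x^l \]
at $p$, and (\ref{g1}) gives $\wedge_1(g_1)=-\frac\lambda2(\CR+\beta)_{kl}\,\extd x^k\wedge\extd x^l$.
\endproof

\subsection{Existence along any bivector}

The construction in \cite{BM} needs $D^i=\omega^{ij}\nabla'_j$ for an ordinary connection $\nabla'$, which can fail where $\omega$ degenerates. We use instead a first order cochain twist, in the manner of \cite{BMtwist}.

\begin{proposition}\label{exist}
There is a semiquantisation of $(M,g)$ along every real bivector $\omega$.
\end{proposition}
\proof
For a finite list of pairs $(X,Y)$ of real vector fields, set
\[ \xi\wedge_1\eta=\xi\wedge\eta+\tfrac\lambda2\sum(\CL_X\xi\wedge\CL_Y\eta-\CL_Y\xi\wedge\CL_X\eta). \]
Lie derivatives are real derivations commuting with $\extd$, so axiom (1) holds. The bivector is $\sum X\wedge Y$, and we choose the list to make this $\omega$. The commutator of $a$ with 1-forms is $\lambda D'_a$, where $D'_a=\sum(X(a)\CL_Y-Y(a)\CL_X)$.

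Like $D$, this obeys $D'_a\extd b-D'_b\extd a=\extd\{a,b\}$. Hence $(D_a-D'_a)\extd b$ is a symmetric tensor in $\extd a,\extd b$ with values in 1-forms, and so is a finite sum of terms $(X(a)Y(b)+Y(a)X(b))\extd f$. Adjoining the pairs $(X,fY)$ and $(Y,fX)$ to the list leaves $\omega$ unchanged. It adds exactly such a term to $D'$, because $\CL_{fY}\xi=f\CL_Y\xi+\xi(Y)\extd f$. We may therefore assume that $D'=D$, so that
\[ a\bullet\xi=a\xi+\tfrac\lambda2D_a\xi,\qquad \xi\bullet a=a\xi-\tfrac\lambda2D_a\xi. \]
Now put $(\ ,\ )=\langle\ ,\ \rangle+\frac\lambda2B$ with $B$ given by (\ref{B}). From (\ref{Bleib}), antisymmetry and $Dg=0$ we get $(a\bullet\xi,\eta)=a\bullet(\xi,\eta)$ and $(\xi\bullet a,\eta)=(\xi,a\bullet\eta)$. As $B$ is real and antisymmetric we have $(\xi,\eta)^*=(\eta^*,\xi^*)$, and right linearity follows. Axiom (3) holds by Lemma~\ref{Blemma}.
\endproof

\section{The quantum wave operator and Einstein's equation}

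In this section $\mu=e^{-\psi}\vol$ is an arbitrary positive density.

\subsection{The reality anomaly}

\begin{proposition}\label{anomaly}
For any semiquantisation along a unimodular bivector $\omega$,
\[ \square_1b-(\square_1b^*)^*=-\lambda J_\omega(b), \]
where $J_\omega$ is the vector field
\[ J_\omega=\dv_\mu\big((\Ric+\nabla\extd\psi)\cdot\omega+\tfrac12F\big). \]
Here $\phi=\iota_{\extd\psi}\omega$. In particular, $J_\omega=\dv(\Ric\cdot\omega)$ if $\psi$ is constant.
\end{proposition}
\proof
Let $a$ have compact support. As $\int$ is a trace and respects $*$,
\[ \int a\bullet(\square_1b^*)^*=\Big(\int a^*\bullet\square_1b^*\Big)^*=-\int(\extd b,\extd a). \]
Subtracting this from (\ref{box}) gives
\begin{equation}\label{diff}
\int a\bullet\big(\square_1b-(\square_1b^*)^*\big)=-\lambda\int_MB(\extd a,\extd b)\,\mu.
\end{equation}
We integrate (\ref{B}) by parts, for $\xi$ of compact support. Since $\dv_\mu\omega=0$, the first term becomes $-\omega^{ij}\xi^l\nabla_i\nabla_j\eta_l=-\rho^{jl}\xi_j\eta_l$. Thus
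\begin{equation}\label{intB}
\int_MB(\xi,\eta)\,\mu=\int_M\big(\dv_\mu S-2\rho-\tfrac12F\big)^{jl}\xi_j\eta_l\,\mu.
\end{equation}
To find $\dv_\mu S$, we commute derivatives and use (\ref{bianchi}) to get
\[ \nabla^i\nabla_j\omega_{il}=\nabla_j\phi_l+\Ric_{jm}\omega^m{}_l-\rho_{jl}. \]
Unimodularity says that $\phi_l=\omega_{il}\nabla^i\psi$. With $P=\Ric+\nabla\extd\psi$ it follows that
\[ e^\psi\nabla^i(e^{-\psi}\nabla_j\omega_{il})=P_{jm}\omega^m{}_l-\rho_{jl}. \]
Since $S_{ijl}=-\frac12T_{ijl}-\nabla_j\omega_{il}+\nabla_l\omega_{ij}$, we obtain
\[ \dv_\mu S=-\tfrac12\dv_\mu T-P\cdot\omega+2\rho. \]
So $\rho$ cancels from (\ref{intB}), and the right side of (\ref{diff}) is
\[ \lambda\int_M\big(P\cdot\omega+\tfrac12F+\tfrac12\dv_\mu T\big)^{jl}\del_ja\,\del_lb\,\mu=-\lambda\int_Ma\,J_\omega(b)\,\mu, \]
where we used $\dv_\mu^2T=0$. As $a$ is arbitrary, the result follows.
\endproof

Thus reality of $\square_1$ depends only on $(g,\mu,\omega)$, and no choice of semiquantisation or of $\mu'$ can remove the anomaly. Its effect is that a classical solution of the Klein--Gordon equation can lift to a Hermitian quantum solution only if it is constant along $J_\omega$.

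\subsection{The vacuum equations}

By a \emph{test tensor} we mean a compactly supported unimodular Poisson tensor. To cover matter at the same time, we fix a foliation $\CF$ of $M$ with leaves of dimension at least three. For the vacuum equations it has the single leaf $M$.

\begin{lemma}\label{test}
Let $X,Y\in T_p\CF$, let $\xi\in T_p^*M$ annihilate $X$ and $Y$ but not $T_p\CF$, and let $m\ge0$. There is a test tensor tangent to $\CF$ which near $p$, in suitable coordinates centred at $p$, equals $\frac1{m!}(\xi_ix^i)^m\,X\wedge Y$.
\end{lemma}
\proof
Take foliated coordinates, and change one of the leaf coordinates so that $\mu=|\extd^nx|$. Choose $W\in T_p\CF$ with $\xi(W)=1$ and extend $X,Y,W$ as constant vector fields. We may assume that they are independent. For any $f$ with compact support in the chart,
\[ \omega=W(f)\,X\wedge Y+X(f)\,Y\wedge W+Y(f)\,W\wedge X \]
is divergence free. It is Poisson, being the Jacobian bracket of $f$ in three linear coordinates with the others as parameters. Take $f=(\xi_ix^i)^{m+1}/(m+1)!$ near $p$.
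\endproof

\begin{lemma}\label{rigid}
\begin{enumerate}
\item If $J_\omega=0$ for all test tensors tangent to $\CF$, then $\psi$ is constant on the leaves.
\item Let $P$ be a symmetric tensor. Then $\dv_\mu(P\cdot\omega)=0$ for all test tensors tangent to $\CF$ if and only if there is a function $U$, constant on the leaves, with $PX=UX$ for all $X\in T\CF$. In that case it holds for all unimodular bivectors tangent to $\CF$.
\end{enumerate}
\end{lemma}
\proof
Throughout, $X$ and $Y$ are independent and $\xi$ is as in Lemma~\ref{test}.

(1) Take $m=2$. Then $\omega$ and $\nabla\omega$ vanish at $p$, so only $F$ contributes to $J_\omega(p)$. We have $\phi=\frac12(\xi_ix^i)^2w+O(|x|^3)$, where $w=X(\psi)Y-Y(\psi)X$ at $p$. As $\xi(w)=0$, this gives $J_\omega(p)=\frac12\langle\xi,\xi\rangle w$. So $w=0$ if $\xi$ is not null. The space $T_p\CF\cap\ker\xi$ has dimension at least two, and hence $\extd\psi$ vanishes on it. This holds for an open dense set of $\xi$, so $\extd\psi$ vanishes on $T_p\CF$.

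(2) Taking $m=1$ gives, at $p$,
\[ 0=\iota_\xi(PX\wedge Y+X\wedge PY)=\xi(PX)Y-\xi(PY)X. \]
Thus $\xi(PX)=0$ for a dense set of $\xi$ in the annihilator of $X$, and so $PX\in\R X$. As this holds for all $X\in T\CF$, the tensor $P$ acts on $T\CF$ as a smooth function $U$. For any unimodular $\omega$ tangent to $\CF$ we now have $\dv_\mu(P\cdot\omega)=2\iota_{\extd U}\omega$. Taking $m=0$ shows that $\extd U$ vanishes on $T\CF$, and the same formula gives the converse.
\endproof

\begin{theorem}\label{einstein}
Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\ge3$ with a positive density $\mu$. The following are equivalent.
\begin{enumerate}
\item Along every compactly supported unimodular Poisson tensor there is a semiquantisation with real wave operator.
\item Every semiquantisation along every unimodular bivector has real wave operator.
\item $\Ric=\Lambda g$ for a constant $\Lambda$, and $\mu$ is a constant multiple of $\vol$.
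\end{enumerate}
\end{theorem}
\proof
If (3) holds then $J_\omega=2\Lambda\dv\omega=0$, which gives (2) by Proposition~\ref{anomaly}. Next, (2) implies (1) by Proposition~\ref{exist}. If (1) holds then $J_\omega=0$ for all test tensors, so $\psi$ is constant by Lemma~\ref{rigid}(1). Then $J_\omega=\dv(\Ric\cdot\omega)$ and Lemma~\ref{rigid}(2) gives (3).
\endproof

If $M$ is compact, it is enough to check (1) for finitely many Poisson tensors that depend only on $(M,\mu)$. Indeed, $J_\omega$ is linear and local in $\omega$. So in Lemma~\ref{test} we need only finitely many charts, coordinate fields for $X,Y,W$, and a cutoff times a monomial of degree at most three for $f$.

\subsection{Central functions as matter fields}

By Lemma~\ref{comm}, a function $\chi$ is central in $A_1$ exactly when $\iota_{\extd\chi}\omega=0$.

\begin{theorem}\label{matter}
Let $n\ge4$ and $\mu=\vol$, and let $\chi$ be a real function with $|\extd\chi|^2=\langle\extd\chi,\extd\chi\rangle$ nowhere zero. The wave operator is real for all semiquantisations along unimodular Poisson tensors in which $\chi$ is central if and only if, near each point,
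\begin{equation}\label{EKG}
\Ric=U(\chi)\,g+\kappa(\chi)\,\extd\chi\tens\extd\chi,\qquad 2\kappa\,\square\chi+\kappa'|\extd\chi|^2=(n-2)U'
\end{equation}
for some smooth functions $U,\kappa$ of one variable. These are the Euler--Lagrange equations of
\[ \int_M\big(\Scal-\kappa(\chi)|\extd\chi|^2-(n-2)U(\chi)\big)\vol. \]
\end{theorem}
\proof
Let $\CF$ be the foliation by level sets of $\chi$. By Proposition~\ref{anomaly} and Lemma~\ref{rigid}(2), the reality condition holds if and only if $\Ric-Ug$ annihilates $\ker\extd\chi$ for some $U$ that is locally a function of $\chi$. In particular, (\ref{EKG}) implies it.

Conversely, a symmetric tensor annihilating $\ker\extd\chi$ has the form $\kappa\,\extd\chi\tens\extd\chi$ for a function $\kappa$ on $M$. The contracted Bianchi identity then reads
\[ |\extd\chi|^2\extd\kappa=\big(2\dv(\kappa\nabla\chi)-(n-2)U'\big)\extd\chi. \]
Hence $\kappa$ is locally a function of $\chi$, and the identity becomes the second equation of (\ref{EKG}).

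That equation is also the variation of the action in $\chi$. If $L$ is the integrand, the variation in $g$ is $\Ric-\kappa\,\extd\chi\tens\extd\chi=\frac12Lg$. Its trace gives $L=2U$, as does the trace of the first equation of (\ref{EKG}), so these two equations are equivalent.
\endproof

\section{Semiquantisation of the Levi-Civita connection}

We fix a semiquantisation along a bivector $\omega$, which need not be unimodular for now. By a \emph{quantisation of $\nabla$} we mean a left connection $\nabla_1$ equal to $\nabla$ modulo $\lambda$.

\subsection{The obstruction to metric compatibility}

Regard $S^i=(S^i{}_{cd})$ and $R_{ik}=(R_{cdik})$ as antisymmetric endomorphisms, and put
\begin{equation}\label{E}
Q_{kcd}=[S^i,R_{ik}]_{cd}=S^{ia}{}_cR_{daik}-S^{ia}{}_dR_{caik},\qquad E_{kcd}=\nabla_k\CR_{cd}-Q_{kcd}.
\end{equation}

\begin{lemma}\label{Z}
Every quantisation of $\nabla$ is a bimodule connection. If we write $\nabla_1g_1=\lambda Z_{kcd}\,\extd x^k\tens\extd x^c\tens\extd x^d$, then $Z_{kcd}-Z_{kdc}=E_{kcd}$. The tensor $Z$ of the conjugate connection is $-\overline{Z_{kdc}}$.
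\end{lemma}
\proof
Let $e$ be the column of the $e^a$. Write $\nabla_1e=\Gamma\tens_1e$ and $D_fe=C(f)e$, where $\Gamma$ is a matrix of 1-forms and $C$ is a matrix of vector fields. Then $e\bullet f=(f-\lambda C(f))\bullet e$, and so
\[ \nabla_1(e\bullet f)-(\nabla_1e)\bullet f=(\extd f+\lambda\Sigma(\extd f))\tens_1e,\qquad \Sigma(\xi)=D_\xi\Gamma-\CL_C\xi-[\xi(C),\Gamma], \]
where $D_\xi$ and $\CL_C$ are taken entry by entry. Define $\sigma(e\tens_1\xi)=(\xi+\lambda\Sigma(\xi))\tens_1e$. The conditions for $\sigma$ to be left linear and right linear both reduce to $\Sigma(f\xi)=f\Sigma(\xi)-C(f)\xi$, which holds. The right Leibniz rule extends from the basis to all 1-forms by the left one, and the local maps $\sigma$ agree on overlaps by uniqueness.

From (\ref{g1}) we now get
\[ \nabla_1g_1=\big(\Gamma_{cd}+\Gamma_{dc}+\lambda\Sigma^a{}_c(\Gamma_{ad})\big)\tens_1e^c\tens_1e^d-\lambda\nabla(c_{cd}\,e^c\tens e^d). \]
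The first two terms are symmetric in $c,d$. By (\ref{sync}), modulo $\lambda$ the forms $\Gamma_{ad}$ vanish at $p$ and $\nabla_i(\Gamma_{ad})_k=\frac12R_{daik}$ there. Also $(C^a{}_c)^i=S^{ia}{}_c$ at $p$. Only the Lie derivative in $\Sigma$ contributes, and
\[ \Sigma^a{}_c(\Gamma_{ad})=-\tfrac12S^{ia}{}_cR_{daik}\,\extd x^k. \]
This contributes $-\frac12Q_{kcd}$ to $Z_{kcd}-Z_{kdc}$. Since $c_{cd}-c_{dc}=B(e_c,e_d)$, the last term contributes $-\del_kB(e_c,e_d)$. By (\ref{B}) and (\ref{sync}), at $p$ this is
\[ \nabla_k\CR_{cd}+\tfrac12S^{ia}{}_dR_{acki}+\tfrac12S^i{}_c{}^aR_{adki}=\nabla_k\CR_{cd}-\tfrac12Q_{kcd}. \]
The two contributions add up to $E_{kcd}$.

Finally, the definition of the conjugate gives
\begin{align*}
\dagger\overline\nabla_1(\xi\tens_1\eta)&=\eta^*\tens_1\sigma^{-1}\nabla_1\xi^*+(\id\tens\sigma^{-1})(\sigma^{-1}\nabla_1\eta^*\tens_1\xi^*)\\
&=(\id\tens\sigma^{-1})(\sigma^{-1}\tens\id)\nabla_1(\eta^*\tens_1\xi^*).
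\end{align*}
Apply this to $g_1=\dagger g_1$. On multiples of $\lambda$ the map $\sigma$ is the flip, and $\lambda^*=-\lambda$, which gives the last assertion.
\endproof

In the setting of \cite{BM}, the first sentence of the next theorem is \cite[Theorem~5.7]{BM}.

\begin{theorem}\label{qlc}
There is a unique torsion free quantisation of $\nabla$ for which $Z_{kcd}$ is antisymmetric in $c,d$. It is $*$-preserving and has $Z=\frac12E$. A quantum Levi-Civita connection exists if and only if $E=0$, and it is then this one. Moreover, $E$ is given by (\ref{introO}).
\end{theorem}
\proof
Quantisations of $\nabla$ exist locally, and the torsion of one is $\lambda$ times a tensor. Any two differ by $\lambda K$, where $K(\extd x^a)=K^a{}_{kc}\extd x^k\tens\extd x^c$. Adding $\lambda K$ changes $Z_{kcd}$ by $K_{dkc}+K_{ckd}$ and the torsion by the part of $K_{akc}$ antisymmetric in $k,c$. As in the classical construction of the Levi-Civita connection, these two tensors can be prescribed freely and together determine $K$. This proves existence and uniqueness locally, and hence globally. By Lemma~\ref{Z} we have $Z=\frac12E$, and no connection can have $Z=0$ unless $E=0$.

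Applying $\wedge_1$ to the right Leibniz rule of a torsion free connection gives $\wedge_1\sigma=-\wedge_1$. We also have $\wedge_1\circ\dagger=-*\circ\wedge_1$. Hence $\overline\nabla_1$ is torsion free. Its tensor $Z$ is antisymmetric by Lemma~\ref{Z}, so $\overline\nabla_1=\nabla_1$ by uniqueness.

It remains to rewrite $E$. Using (\ref{bianchi}) and (\ref{S}),
\begin{align*}
D^iR_{ikcd}&=\omega^{ij}\nabla_jR_{ikcd}+S^{ia}{}_kR_{iacd}+S^{ia}{}_iR_{akcd}+S^{ia}{}_cR_{ikad}+S^{ia}{}_dR_{ikca}\\
&=\tfrac12\omega^{ij}\nabla_kR_{ijcd}+\tfrac12(\nabla_k\omega^{ia})R_{iacd}+\phi^aR_{akcd}-Q_{kcd}\\
&=\nabla_k\rho_{cd}+\phi^aR_{akcd}-Q_{kcd}.
\end{align*}
On the other hand, commuting derivatives and using the first Bianchi identity,
\begin{align*}
\nabla_c(\CL_\phi g)_{dk}-\nabla_d(\CL_\phi g)_{ck}&=\nabla_kF_{cd}+(R_{kacd}+R_{dack}-R_{cadk})\phi^a\\
&=\nabla_kF_{cd}-2\phi^aR_{akcd}.
\end{align*}
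Adding half of this to the previous expression gives (\ref{E}).
\endproof

\subsection{Conservation of the metric and the divergence theorem}

From now on $\mu=\vol$, so that unimodular means $\phi=0$. We consider two consequences of classical metric compatibility. A quantisation of $\nabla$ \emph{conserves the metric} if
\[ ((\ ,\ )\tens\id)\nabla_1g_1=0, \]
and it \emph{obeys the divergence theorem} if $\int(\ ,\ )\nabla_1\xi=0$ for all compactly supported $\xi$. A condition of the latter kind is used for vector fields in \cite{BMgeo}. The proof below shows that it identifies $\square_1$ with the operator $(\ ,\ )\nabla_1\extd$, whose first order expansion was computed in \cite{FM}.

\begin{proposition}\label{traces}
Let $\omega$ be unimodular. Among the torsion free $*$-preserving quantisations of $\nabla$,
\begin{enumerate}
\item one conserves the metric if and only if $\dv\big((\Ric-\frac14\Scal\,g)\cdot\omega\big)=0$;
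\item one obeys the divergence theorem if and only if $\dv(\Ric\cdot\omega)=0$.
\end{enumerate}
If both conditions hold, then a single connection has both properties.
\end{proposition}
\proof
(1) Conservation means $Z^k{}_{kd}=0$. By Lemma~\ref{Z}, every $*$-preserving connection has $\mathrm{Re}\,Z=\frac12E$, and the one in Theorem~\ref{qlc} has $Z$ real. So the condition is $E^k{}_{kd}=0$. From (\ref{introO}), (\ref{D}) and the contracted Bianchi identity,
\begin{equation}\label{trE}
\begin{split}
E^k{}_{kd}=-D^i\Ric_{id}&=\omega^{jm}\nabla_j\Ric_{md}+\Ric^{jm}\nabla_j\omega_{md}\\
&=\big(J_\omega-\tfrac12\iota_{\extd\Scal}\omega\big)_d,
\end{split}
\end{equation}
which is the stated divergence.

(2) Let $\delta=(\ ,\ )\nabla_1$. It obeys (\ref{deltaleib}) and equals $\delta_1$ modulo $\lambda$, so $\delta=\delta_1+\lambda V$ for a complex vector field $V$. Taking $a=1$ near the support of $\xi$ in (\ref{box}) gives $\int\delta_1\xi=0$. Hence the divergence theorem holds if and only if $V=0$.

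Let $a$ be real. As $\nabla_1$ is $*$-preserving, $(\delta\extd a)^*=(\ ,\ )\sigma^{-1}\nabla_1\extd a$. The bimodule map $(\ ,\ )-(\ ,\ )\sigma^{-1}$ is $\lambda$ times a bundle map, so $\delta\extd a-(\delta\extd a)^*$ vanishes at any point where $\nabla\extd a$ does. By Proposition~\ref{anomaly} this difference equals $\lambda(V+\overline V-J_\omega)(a)$. As $\extd a$ is arbitrary at such a point, $2\,\mathrm{Re}\,V=J_\omega$. So the condition is necessary.

Conversely, suppose that $J_\omega=0$ and start from the connection of Theorem~\ref{qlc}. Add $\mathrm{i}\lambda K$, where $K_{akc}=\alpha_ag_{kc}+\beta_kg_{ac}+\beta_cg_{ak}$ for real 1-forms $\alpha,\beta$. This does not change $\sigma$, and the result is still torsion free and $*$-preserving. The two traces of $K$ are $n\alpha+2\beta$ and $\alpha+(n+1)\beta$. We can make them equal to $-\mathrm{Im}\,V$ and $\mathrm{Im}\,V$ respectively. This removes $V$ and leaves $Z^k{}_{kd}$ unchanged.
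\endproof

\begin{theorem}\label{einstein2}
Let $n\ge3$. If $g$ is Einstein, then every semiquantisation along a unimodular bivector has a torsion free $*$-preserving quantisation of $\nabla$ that conserves the metric and obeys the divergence theorem. Conversely, if either one of these two properties can be achieved by such a connection along every test tensor, then $g$ is Einstein.
\end{theorem}
\proof
Both conditions in Proposition~\ref{traces} hold when $\Ric=\Lambda g$. Conversely, Lemma~\ref{rigid}(2) shows that $\Ric$ or $\Ric-\frac14\Scal\,g$ is a constant multiple of $g$. In either case $\Ric$ is pointwise proportional to $g$, and Schur's lemma applies.
\endproof

For a single unimodular semiquantisation with a quantum Levi-Civita connection, (\ref{trE}) shows that $\square_1$ is real exactly when the scalar curvature is central. If $\omega$ is symplectic, this means that the scalar curvature is constant. Asking for a quantum Levi-Civita connection along all test tensors is much stronger.

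\begin{corollary}\label{constant}
Let $n\ge3$. There is a quantum Levi-Civita connection along every test tensor if and only if $g$ has constant sectional curvature.
\end{corollary}
\proof
For unimodular $\omega$ we have $E_{kcd}=D^iR_{ikcd}$, which vanishes in constant curvature because $Dg=0$.

Conversely, $\Ric=\Lambda g$ by Theorems~\ref{qlc} and~\ref{einstein2}. Let $v,y,z$ be mutually orthogonal non-null vectors at $p$. By Lemma~\ref{test} and linearity, $E=0$ for a unimodular $\omega$ with $\omega(p)=0$ and
\[ \nabla_l\omega=z_l\,v\wedge y-y_l\,v\wedge z \]
at $p$. By (\ref{S}) we have $S^i=v^i\,y\wedge z$ there. As $y\wedge z$ annihilates $v$, the equation $E(p)=0$ says that $v^iR_{ikcd}$ is invariant under $y\wedge z$. These elements span $\mathfrak{so}(v^\perp)$. So the symmetric form $R(v,\cdot,v,\cdot)$ on $v^\perp$ is invariant, and hence is a multiple of the metric. Its trace is $\Lambda g(v,v)$, so the sectional curvature is $\Lambda/(n-1)$.
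\endproof

\section{Generic metrics have no quantum Levi-Civita connection}

We now ask for just one nonzero Poisson tensor with $E=0$, not necessarily unimodular. The idea is to fix $\omega$, read $E=0$ as an equation for $g$, and count jets. Jet arguments of this general kind are familiar for Killing tensors, see \cite{KM}.

For fixed $\omega$, the tensor $S$ is of first order in $g$, while $Q$ and $\CR$ are of second order and linear in the second derivatives. The equation $E=0$ implies $I=0$, where
\[ I_{mk}=\nabla_mQ_k-\nabla_kQ_m-[\nabla_m,\nabla_k]\CR \]
and we suppress the indices $c,d$. Both $E$ and $I$ are quasilinear of third order in $g$, and they involve at most three derivatives of $\omega$. We also need the quadratic map
\[ u(\xi)_l=\xi^i\xi^jS_{ijl}=-\xi^i\xi^j\nabla_i\omega_{jl}. \]
The equation $u=0$ is the Killing--Yano equation, which is quasilinear of first order in $g$.

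\begin{lemma}\label{symbol}
Let $\omega(p)\ne0$. Consider as equations for $g$ either (a) the system $E=I=0$, assuming that $u\ne0$ at $p$, or (b) the system $u=0$. In each case there is a covector $\xi$ at $p$ for which the kernel of the principal symbol has dimension at most $n$.
\end{lemma}
\proof
Choose a non-null $\xi$ with $v=\iota_\xi\omega\ne0$, and in case (a) also with $u(\xi)\ne0$. Both $v$ and $u(\xi)$ lie in $\xi^\perp$. Let $\gamma$ be a symmetric tensor in the kernel, and let $\gamma'$ be its restriction to $\xi^\perp$. We show that $\gamma'$ lies in a fixed line, and that $\gamma'=0$ implies $\operatorname{tr}\gamma=0$. This bounds the dimension by $1+(n-1)$. We use the fact that the symbol of $\phi^l=\del_i\omega^{il}+\omega^{il}\del_i\log\sqrt{|\det g|}$ is $\frac12(\operatorname{tr}\gamma)v$.

(a) The symbol of $R_{cdmk}$ is
\[ \tfrac12(\xi_d\xi_m\gamma_{ck}+\xi_c\xi_k\gamma_{dm}-\xi_c\xi_m\gamma_{dk}-\xi_d\xi_k\gamma_{cm}), \]
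which depends only on $\gamma'$. By the second Bianchi identity, the third order part of $I_{mk}$ is that of $[S^i,\nabla_iR_{mk}]$. Contracting its symbol with $\xi^mw^k$, for $w\in\xi^\perp$, gives
\[ [\xi_iS^i,\xi\wedge\gamma'(w)]=0. \]
The component of this in $\Lambda^2\xi^\perp$ is $\pm u(\xi)\wedge\gamma'(w)$. Hence $\gamma'$ is a multiple of $u(\xi)\tens u(\xi)$. If $\gamma'=0$, then only $\frac12\nabla F$ contributes to the symbol of $E$. This gives $\frac14(\operatorname{tr}\gamma)\,\xi\tens(\xi\wedge v)=0$, so $\operatorname{tr}\gamma=0$.

(b) The symbol of the Christoffel symbols is $\frac12(\xi_k\gamma^i{}_a+\xi_a\gamma^i{}_k-\xi^i\gamma_{ka})$. For $y,w\in\xi^\perp$, the symbol of $y^ky_iw_j\nabla_k\omega^{ij}$ is therefore
\[ \tfrac12\big(\gamma(y,y)\,g(v,w)-g(v,y)\,\gamma(y,w)\big). \]
So $\gamma'(y)\in\R v$ whenever $g(v,y)\ne0$, and $\gamma'$ is a multiple of $v\tens v$. The trace of the system is $\phi=0$, which gives $\operatorname{tr}\gamma=0$.
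\endproof

\begin{theorem}\label{generic}
Let $n\ge3$ and fix a signature. There is an open dense set of metrics on $M$, in the Whitney $C^\infty$ topology, for which no semiquantisation of an open subset along a nonzero Poisson tensor has a quantum Levi-Civita connection.
\end{theorem}
\proof
We work with $k$-jets at $0\in\R^n$ and put $N=n(n+1)/2$. We use the standard facts that images and closures of semialgebraic sets are semialgebraic and of no greater dimension, and that the dimension of the source of a semialgebraic map is at most that of the image plus the largest dimension of a fibre \cite{BCR}.

Let $\mathcal P_k$ be the union of the orbits of the nonzero constant bivectors under $(k+1)$-jets of diffeomorphisms fixing $0$. There are finitely many orbits, and the group has dimension $n\,k^n/n!+O(k^{n-1})$. The Lie algebra of the stabiliser of a constant bivector contains the Hamiltonian fields of all polynomials with terms of degrees $2,\dots,k+2$. The polynomials with zero Hamiltonian field depend on at most $n-2$ variables. Hence
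\begin{equation}\label{dimP}
\dim\mathcal P_k\le(n-1)k^n/n!+O(k^{n-1}).
\end{equation}

Let $\mathcal Y_k$ be the set of pairs of $k$-jets $(g,\omega)$ with $\omega\in\mathcal P_k$, such that either (a) $u\ne0$ at $0$ and the $(k-3)$-jets of $E$ and $I$ vanish, or (b) the $(k-1)$-jet of $u$ vanishes. This set is semialgebraic. Fix $\omega$ and one of the two cases, and let $s\le3$ be the order of the system. For $4\le m\le k$, suppose that the Taylor terms of $g$ of degree less than $m$ are given. Any two admissible terms of degree $m$ then differ by a homogeneous polynomial $\gamma$ annihilated by the constant coefficient operator given by the symbol at $0$.

Take linear coordinates in which the covector of Lemma~\ref{symbol} is $\extd x^1$, and choose a complement to the kernel there. Suppose that such a $\gamma$ takes values in the complement and is divisible by $(x^1)^s$. Then $\gamma=0$, as one sees from the lowest power of $x^1$ in the equation. The space of all such $\gamma$ therefore has dimension at most
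\[ n\binom{m+n-1}{n-1}+3N\binom{m+n-2}{n-2}. \]
Summing over $m$, the fibres of $\mathcal Y_k\to\mathcal P_k$ have dimension at most $n\,k^n/n!+O(k^{n-1})$, uniformly in $\omega$.

Let $\mathcal Z_k$ be the closure of the projection of $\mathcal Y_k$ to the $k$-jets of metrics. By (\ref{dimP}), and since $N-(2n-1)=\frac12(n-1)(n-2)$, its codimension is at least
\[ \tfrac12(n-1)(n-2)\,k^n/n!-O(k^{n-1}). \]
Fix $k$ for which this exceeds $n$. The set $\mathcal Z_k$ is invariant under changes of coordinates, so it defines a closed subset of the bundle of $k$-jets of metrics on $M$. In each chart this subset is a finite union of submanifolds of codimension greater than $n$. By Thom's transversality theorem, the metrics whose jets avoid it form an open dense set.

Finally, suppose that a nonzero Poisson tensor on an open set has $E=0$. On a smaller open set its rank is constant and nonzero, so it is constant in Darboux coordinates. There either $u\ne0$ at some point or $u$ vanishes identically. In both cases the jet of $g$ meets $\mathcal Z_k$. The result follows from Theorem~\ref{qlc}.
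\endproof

\section{Surfaces, K\"ahler manifolds and black holes}

\subsection{Quantised surfaces}

Theorem~\ref{generic} fails completely in dimension two. Let $M$ be an oriented Riemannian surface with Gauss curvature $K$, Laplacian $\Delta=\nabla^i\nabla_i$ and unit bivector $\epsilon$. Every bivector has the form $\omega=f\epsilon$ and is Poisson.

\begin{proposition}\label{surface}
There is a quantum Levi-Civita connection along $f\epsilon$ if and only if $\Delta f+2Kf$ is constant. If $M$ is closed there is always a nonzero solution, and if also $K<0$ there is a symplectic one.
\end{proposition}
\proof
We have $\rho=Kf\epsilon$ and $F=(\Delta f)\epsilon$, and $Q=0$ since $\mathfrak{so}(2)$ is Abelian. Thus $E=\frac12\extd(\Delta f+2Kf)\tens\epsilon$. On a closed surface the self-adjoint elliptic operator $\Delta+2K$ either has a kernel or is invertible, and either case gives a nonzero solution. If $K<0$ it is invertible, and the solution of $\Delta f+2Kf=-1$ is positive by the maximum principle.
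\endproof

For constant $f\ne0$ we recover the constant curvature condition of \cite{BM}. A less trivial check is the bicrossproduct model of \cite{BMgrav,BM}, for $b>0$. In the coordinates $r$ and $y=t/r$ it has $g=\extd r^2+br^4\extd y^2$ and $\omega=\del_r\wedge\del_y$. Then $f=\sqrt b\,r^2$ and $K=-2/r^2$, so $\Delta f+2Kf=6\sqrt b-4\sqrt b$ is constant. This agrees with the quantum Levi-Civita connection found there.

\subsection{K\"ahler manifolds}

If $\omega$ is the Poisson tensor of a K\"ahler metric, then $S=0$ and $E=\nabla\rho$, as in \cite[Corollary~5.3]{BM}. Since $\Ric$ commutes with $\omega$, the contracted Bianchi identity gives $J_\omega=\iota_{\extd\Scal}\omega$. So the wave operator of this one semiquantisation is real exactly when the scalar curvature is constant. The same condition governs closedness of Wick type star products at second order \cite{LFG}.

\subsection{Black holes}

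Consider a warped product $g=g_2+r^2g_{S^2}$, where $g_2$ and $r$ are a metric and a positive function on a surface. Let $\omega=(\sin\theta)^{-1}\del_\theta\wedge\del_\varphi$, which is unimodular. The Levi-Civita connection of $g_2+g_{S^2}$, contracted with $\omega$, has the two properties that characterise $D$. It annihilates $g_{S^2}$ and all tensors pulled back from the base. The Riemann tensor of $g$ is built from these, so $DR=0$ and $E=0$. This recovers the existence result of \cite{FM}. In particular, the obstruction reported for the Schwarzschild metric in the first arXiv version of \cite{BM} is not present.

For the Kerr metric in Boyer--Lindquist coordinates, the volume density is $(r^2+a^2\cos^2\theta)\sin\theta$. Hence
\[ \omega=\frac{r^2+a^2}{(r^2+a^2\cos^2\theta)\sin\theta}\,\del_\theta\wedge\del_\varphi \]
is a stationary, axisymmetric, unimodular Poisson tensor, which reduces to the previous one at $a=0$. Proposition~\ref{exist} gives a semiquantisation of the rotating black hole with $t$ and $r$ central. We do not claim full metric compatibility for it. However, the metric is Ricci flat, so by Theorems~\ref{einstein} and~\ref{einstein2} the wave operator is real and there is a torsion free $*$-preserving connection that conserves the quantum metric and obeys the divergence theorem.

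\end{document}
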